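# Deterministic Wandering of Fronts in Chaotic Reaction-Diffusion Systems: Rigorous Results for Discrete-Time Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider fronts invading an unstable state in a scalar reaction-diffusion system whose evolution is a local map followed by a Gaussian convolution. Torcini, Vulpiani and Rocco found numerically that, for a chaotic map, the root mean square displacement $\Delta(t)$ of the front saturates. They argued that no other behaviour is possible in continuous space. We prove that this fails in the pushed regime. Any smooth positive reaction map with an unstable zero can be changed, by an arbitrarily small amount, so that the front issued from suitable localized data converges to a Brownian motion and $\Delta(t)\sim\sigma t^{1/2}$. The change affects neither the attractors of the map nor its shape near zero, and the effect survives small smooth perturbations. Other changes of the same kind give $\Delta(t)\sim\sigma t^q$ for any prescribed $q\in(0,1)$. Both results follow from a realization theorem: the shape and position of a single front can reproduce any finite-dimensional smooth dynamics and any displacement law.

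## I. Introduction

A front that invades an unstable state is called *pulled* if it travels at the speed $v_{\rm lin}$ of the linearized problem, and *pushed* if it travels faster [2]. The distinction also governs its response to noise. Pushed fronts wander diffusively around their mean position [3,5], while pulled fronts with multiplicative noise wander subdiffusively [4].

Torcini, Vulpiani and Rocco [1] asked whether deterministic chaos has the same effect. They studied a periodically kicked reaction, for which the evolution is exactly
$$u_{t+1}=K*F(u_t),\tag{1}$$
with $K$ a Gaussian and $F$ a map of the interval. For noisy maps they measured $\Delta(t)\sim t^{1/2}$ (pushed) and $\Delta(t)\sim t^{1/4}$ (pulled). For a chaotic map $\Delta(t)$ saturated in both regimes. Deterministic diffusion had been seen in coupled map lattices, but only at weak coupling [6]. They therefore expected that in continuous space a chaotic map can never make $\Delta(t)$ grow indefinitely.

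Equation (1) is also the integrodifference equation of ecology. Its rigorous theory mostly concerns constant spreading speeds, for monotone maps [7] or for maps lying below their tangent at zero [8]. Sullivan *et al.* [9] found fluctuating speeds numerically for non-monotone maps with an Allee effect. The closest rigorous result we know is by Nestor and Li [10]. They constructed a front whose speed has period two, for a piecewise constant map with a stable zero. Such a front does not wander.

Chaotic fronts have been constructed in reaction-diffusion *systems* [12], and the method of realization of vector fields produces complicated dynamics in other dissipative equations [11]. It is also known that a chaotic shape dynamics can make the position of a pattern diffuse [13]. In Eq. (1), however, there is one field and one fixed kernel. The only freedom is a function of one variable.

In this paper we show that this freedom is enough. Theorem 1 realizes an arbitrary finite-dimensional map, with an arbitrary displacement law, in a pushed front of Eq. (1). Theorem 2 gives an invariance principle for the front position and thereby disproves the general saturation claim of [1]. Theorem 3 shows that every wandering exponent in $(0,1)$ occurs without noise.

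Section II fixes the setting and Section III constructs the maps. Section IV gives the results on the speed and the fluctuations, and Section V discusses their scope. The longer proofs are in Appendices A–E.

## II. Discrete-time map setting

We measure lengths in units of $\sqrt{2D}$, where $D$ is the diffusion coefficient. Then $K(x)=(2\pi)^{-1/2}e^{-x^2/2}$ and $v_{\rm lin}=\sqrt{2\ln F'(0)}$.

A $C^\infty$ map $F:[0,1]\to[0,1]$ is *admissible* if $F(0)=0$, $\alpha=F'(0)>1$, and $F>0$ on $(0,1]$. An example is the rescaled logistic map $F(u)=au(1-au/4)$ with $2\le a<4$. It is chaotic for a set of $a$ of positive measure [17].

For every small $\varepsilon\in(0,1/2)$ we have $u<F(u)\le1/2$ on $(0,\varepsilon]$ and $F\ge\varepsilon$ on $[\varepsilon,1]$. We fix such an $\varepsilon$. An *$\varepsilon$-modification* of $F$ is an admissible map $\tilde F$ such that
$$F\le\tilde F\le F+\varepsilon,\qquad \tilde F-F\ \text{ has compact support in }(0,\varepsilon).$$
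Under either map, every positive orbit enters $[\varepsilon,1]$ and stays there. The two maps therefore have the same fixed points, attractors, Lyapunov exponents and linear speed.

Fix a threshold $\vartheta>0$ such that $F(u)>u$ on $(0,\vartheta]$. As in [1], set
$$x_f(t)=\sup\{x:u_t(x)>\vartheta\},\qquad \Delta(t)^2=\langle x_f(t)^2\rangle-\langle x_f(t)\rangle^2 .$$
The average is over initial conditions. We take these from a *localized family* $u_0^s$, $s\in[0,1]$. This is a family of continuous, compactly supported functions with values in $[0,1]$ that is $C^1$ in $s$. The choice of $s$ is the only source of randomness.

## III. The Models

We first build a fast steady front whose profile has $N$ local maxima. We then add fine structure to the map at the heights of these maxima, which turns the heights into $N$ dynamical variables. Since the front is fast, its wake has little influence on them, even if the wake is chaotic.

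The parameters are chosen in this order: $R$ large, $\eta$ small, functions $f_1,\dots,f_N$, a speed $c$ large, and a scale $\delta$ small. In this section and in Appendices A and B, constants $C$ do not depend on $c$ or $\delta$. Constants in $O_c(\cdot)$ may depend on $c$.

### A. A steady front with several maxima

Extend $F$ to a smooth compactly supported function on $\mathbb R$. Choose three smooth functions:

- $\psi$ is nondecreasing, equal to $0$ for $u\le\varepsilon/2$ and to $1$ for $u\ge3\varepsilon/4$.
- $\chi$ is nonincreasing, equal to $1$ for $x\le-1$ and to $0$ for $x\ge1$.
- $Y_0\ge0$ is even, supported in $(-\frac12,\frac12)$, and has integral $1$.

Put
$$F_b=F-\eta\psi,\qquad Y(x)=\sum_{j=1}^N\frac jN\,Y_0(x-jR),\qquad S(x)=\chi(e^cx)+Y(x+c).$$
Let $Tv=(K*v)(\cdot+c)$ be the diffusion step in the frame of speed $c$.

**Lemma 1.** *For $R$ large, $\eta$ small and $c$ large, there are smooth functions $H$ and $U:\mathbb R\to(0,1)$ with*
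$$U=TV,\qquad V=F_0(U),\qquad F_0=F_b+H,\qquad H(U)=\eta S .$$
*The map $F_0$ is an $\varepsilon$-modification of $F$, with $F_0\le F+\varepsilon/4$, and $H=\eta$ on $[\eta,\infty)$. Moreover:*

*(a) $|U^{(m)}(x)|\le C_m\min\{1,\ c^me^{\lambda^2/2-\lambda c-\lambda x}\}$ for $m\ge0$ and $1\le\lambda\le3c/2$.*

*(b) $U'(x)=-\eta K(x+c)(1+o(1))$ uniformly on $[-c-1,1]$, and $U\ge1.9\eta$ for $x\le-2c-2$.*

*(c) $U$ has nondegenerate maxima $y_j=-2c+O(1)$, $1\le j\le N$, with distinct heights $h_j\in(\eta,1.5\eta)$. At every other point where $U=h_j$ one has $U'\ne0$. Outside an interval $|x+2c|\le C$, the profile stays bounded away from every $h_j$.*

*(d) As $c\to\infty$, the matrix $A_c=[K(y_i-y_j)]$ tends to a symmetric matrix $A$ with positive entries. As $R\to\infty$, with $\eta=\eta(R)$ small enough,*
$$A=K(0)\big(I+\tau J+o(\tau)\big),\qquad \tau=e^{-R^2/2},\qquad J_{ij}=\mathbf 1_{|i-j|=1}.\tag{2}$$

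The proof is in Appendix A.

### B. Maps acting on the maxima

We write a profile close to a translate of $U$ as
$$u(X+x)=U(x)+\delta w(x),\qquad w(0)=0 .$$
We call $X$ the *edge* and $w$ the *state*.

To discount the wake we use exponential weights [14]. The nonlinearity is not differentiable in a single weighted space, so we use a scale of such spaces, as in centre manifold theory [15]. Fix an integer $r$. For $1\le k\le r$ put
$$\omega_k(x)=\min\{e^{-cx},\,e^{4c^2-k(x+4c)}\},\qquad |v|_k=\operatorname{ess\,sup}\frac{|v|}{\omega_k},\qquad \|w\|_k=\sum_{m=0}^2|(\partial_x+c)^mw|_k .$$
These norms define Banach spaces $E_1\subset\dots\subset E_r$. Note that $\omega_k=e^{-cx}$ for $x\ge-4c$, and that $\omega_j\omega_k\le e^{4c^2}\omega_{j+k}$.

Let $\mathcal R$ be defined on a ball $\{w(0)=0,\ \|w\|_r\le B\}$. We write $[\mathcal R]$ for the least $\gamma$ such that
$$\|\mathcal R(w)\|_k\le\gamma(1+\|w\|_k),\qquad \|D^j\mathcal R(w)[w_1,\dots,w_j]\|_k\le\gamma\prod_i\|w_i\|_{k_i}\tag{3}$$
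whenever $k_1+\dots+k_j\le k\le r$. Derivatives are directional derivatives at fixed $x$. For maps with finite-dimensional values, the norms on the left are Euclidean.

By the chain rule, $[\mathcal R_1\circ\mathcal R_2]\le C[\mathcal R_1]$ when $[\mathcal R_2]$ is bounded. Applying a smooth function to finite-dimensional maps also preserves closeness in $[\cdot]$. In formulas for such maps, $o(1)$ means that $[\cdot]$ tends to zero as first $\delta\to0$ and then $c\to\infty$.

Now let $f_1,\dots,f_N\in C_c^\infty(\mathbb R)$, and put $\hat f_j(z)=\int_{-\infty}^zf_j$. The Abel transform $\mathcal Af(z)=\int_{\mathbb R}f(z-s^2)\,ds$ satisfies $\mathcal A^2f_j=\pi\hat f_j$, by polar coordinates. Choose $\Gamma_j\in C_c^\infty$ equal to $\mathcal Af_j/\pi$ on $(-\infty,B+1]$. Then
$$\mathcal A\Gamma_j=\hat f_j,\qquad \mathcal A\Gamma_j'=f_j\qquad\text{on }(-\infty,B+1].\tag{4}$$
With $\nu_j=-\frac12e^{cy_j}U''(y_j)$, our model is
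$$\tilde F=F_0+\Gamma_\delta',\qquad \Gamma_\delta(u)=\delta^{3/2}\sum_j\nu_j^{1/2}e^{c^2/2-2cy_j}\,\Gamma_j\Big(e^{cy_j}\frac{u-h_j}{\delta}\Big).\tag{5}$$
The added term is $O_c(\delta^{1/2})$. It is supported near the levels $h_j$, where $F_0=F+\eta$. Hence $\tilde F$ is an $\varepsilon$-modification of $F$.

A state $w\in E_1$ is *physical* if three conditions hold:

- $u=U+\delta w$ takes values in $[0,1]$;
- $u\ge1.6\eta$ for $x\le-3c$;
- $e^{cx}w^{(m)}(x)\to0$ as $x\to+\infty$, for $m\le2$.

To define the evolution on the whole ball, let $F^*(x,u)$ equal $\tilde F(u)$ for $x\ge-3c$ and $F_b(u)+\eta$ for $x<-3c$. On physical states $F^*=\tilde F$. One time step moves the edge by $c+\delta\zeta(w)$ and produces the state $\mathcal S(w)$, where
$$\big(TF^*(\cdot,U+\delta w)\big)(x+\delta\zeta)=U(x)+\delta\,\mathcal S(w)(x),\qquad \mathcal S(w)(0)=0,\quad|\delta\zeta|<1 .\tag{6}$$

**Lemma 2.** *Let $z_j(w)=e^{cy_j}w(y_j)$ and $\beta_j(x)=e^{-cx}K(x-y_j)$. The norms $\|\beta_j\|_1$ are bounded by an absolute constant, and*
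$$\mathcal S(w)=\sum_j\beta_j\,f_j(z_j(w))+o(1).\tag{7}$$
*If $B$ is large in terms of $\sum_j\sup|f_j|$, then $\mathcal S$ maps the ball into itself and preserves physical states.*

The proof is in Appendix B. Since $z_i(\beta_j)=K(y_i-y_j)$, the vector $z$ evolves by
$$z\mapsto Af(z)+o(1),\qquad f(z)=(f_1(z_1),\dots,f_N(z_N)).\tag{8}$$

### C. Maps with prescribed dynamics

Call $z\mapsto Af(z)$ a *layer* whenever $f$ is smooth and acts coordinatewise. Let $\mathcal C$ be the class of maps of $\mathbb R^N$ that are $C^\infty_{\rm loc}$ limits, as $R\to\infty$, of finite compositions of layers. This class is closed under composition and under limits.

By (2), $\mathcal C$ contains all coordinatewise maps. It also contains $e^{tJ}=\lim(A/K(0))^{\lfloor t/\tau\rfloor}$ for $t>0$. Hence it contains $\exp(tQJQ^{-1})$ for every invertible diagonal matrix $Q$.

Take $Q=\operatorname{diag}(\lambda,\dots,\lambda,1,\dots,1)$, with $i$ entries equal to $\lambda$. With $t=1/|\lambda|$ and $\lambda\to\pm\infty$, the matrix $tQJQ^{-1}$ tends to the matrix unit $\pm E_{i,i+1}$. With $t=|\lambda|$ and $\lambda\to0^\pm$, it tends to $\pm E_{i+1,i}$. The resulting shears and the diagonal matrices generate $GL_N(\mathbb R)$. Thus $\mathcal C$ contains all linear maps.

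Let $G:\mathbb R^d\to\mathbb R^d$ and $\varphi:\mathbb R^d\to\mathbb R$ be smooth, and take $N=2d+2$. We use the coordinates as registers, as is done for narrow neural networks [16]. There are $d$ registers for the input $\xi$, $d+1$ for the output, and one for scratch work.

Every polynomial is a finite sum of one-variable polynomials of linear forms in $\xi$. Each such term can be computed in the scratch register and added to an output register, using only linear and coordinatewise maps. Polynomials are dense in $C^\infty_{\rm loc}$. So for $R$ large there are layers $Z^{k+1}=Af^{[k]}(Z^k)$, $0\le k<p$, such that
$$Z^1\approx(\xi,0,0,0),\qquad Z^{k_1}\approx(\xi,G(\xi),\varphi(\xi),0),\qquad Z^p\approx(G(\xi),0,0,0).\tag{9}$$
Here $\xi$ consists of the first $d$ entries of $Z^0$, and $1<k_1<p$. The errors are arbitrarily small in $C^r$ on a prescribed cube. By inserting a layer close to the identity, we may take $k_1$ odd.

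A single $f$ can carry out all these layers. Let $\rho-1$ bound every entry of every $Z^k$, for $Z^0$ in the cube. Let $e$ be the unit vector of the register that holds $\varphi$. For a large number $M$, define the offsets
$$a^k=3\rho k\,(1,\dots,1)-M\,\mathbf 1_{k\in\{2,4,\dots,k_1-1\}}\,Ae\quad(0\le k<p),\qquad a^p=a^0=0.\tag{10}$$
All entries of $Ae$ are positive. So for $M$ large and each $j$, the intervals $a_j^k+[-\rho,\rho]$, $0\le k<p$, are disjoint. We can therefore choose $f_j\in C_c^\infty$ with
$$f(a^k+Z)=A^{-1}a^{k+1}+f^{[k]}(Z)\qquad\text{for }|Z|_\infty\le\rho .\tag{11}$$
The orbit of $Z^0$ under $z\mapsto Af(z)$ is then $a^k+Z^k$, $0\le k\le p$. The parameter $M$ does not affect the shape dynamics. It will control the displacement.

## IV. Results and Discussion

### A. Speed of the front

A small source placed at a critical point of $U$ produces no net displacement at first order. This follows from a symmetry of $T$. The second-order effect is explicit.

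**Lemma 3.** *There are $\kappa_0>0$ and a bounded linear functional $\Theta$ on $E_r$, both depending on $c$ and $\delta$, such that*
$$\delta\zeta(w)=\Theta(\mathcal Sw)-\Theta(w)+\kappa_0\big[\Psi(z(w))+o(1)\big],\qquad \Psi(z)=\sum_j\big(2\hat f_j(z_j)-z_jf_j(z_j)\big).$$

The proof is in Appendix B. We can now prescribe both the shape and the speed of the front.

**Theorem 1 (realization).** *Let $F$ be admissible. Let $G:\mathbb R^d\to\mathbb R^d$ and $\varphi:\mathbb R^d\to\mathbb R$ be smooth, and fix $r\ge1$, $B_0>0$ and $\gamma>0$. Then there are an $\varepsilon$-modification $\tilde F$, an integer $p$, constants $L$ and $\kappa>0$, and linear maps*
$$\Pi:E_r\to\mathbb R^d,\qquad \iota:\mathbb R^d\to E_1,\qquad \Pi\iota=\mathrm{id},$$
*with norms bounded in terms of $d$ alone, with the following property. For $\|w\|_r\le B_0$, the state after $p$ steps and the advance of the edge are*
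$$\mathcal P(w)=\iota\,G(\Pi w)+\mathcal R(w),\tag{12}$$
$$X_{t+p}-X_t=L+\kappa\big(\varphi(\Pi w)+\varrho(w)\big)+\Theta(\mathcal Pw)-\Theta(w),\tag{13}$$
*where $[\mathcal R]+[\varrho]<\gamma$.*

*Proof.* Use the construction of Section III C on the cube $|Z^0|_\infty\le B_0$, which contains $z(w)$. Take $B\ge B_0$ as in Lemma 2. Put $\Pi=(z_1,\dots,z_d)$.

Let $\tilde\beta_j$ be $\beta_j$ multiplied by a smooth cutoff supported in $[-5c/2,-3c/2]$ and equal to $1$ except within unit distance of the endpoints. Then $\|\tilde\beta_j-\beta_j\|_1\to0$ as $c\to\infty$. Set
$$\iota\xi=\sum_j\tilde\beta_j\,\big(A_c^{-1}(\xi,0)\big)_j .$$
By (8) and (11), $z(\mathcal S^kw)=a^k+Z^k+o(1)$. Equations (7) and (9) then give (12) for $\mathcal P=\mathcal S^p$.

By (11) and the symmetry of $A$,
$$\Psi(a^k+Z^k)=a^{k+1}\!\cdot A^{-1}Z^k-a^k\!\cdot A^{-1}Z^{k+1}+\Psi_k(Z^k)+\text{const},$$
where $\Psi_k$ does not depend on the offsets. Sum over $0\le k<p$ and insert (10). The terms proportional to $M$ telescope, so
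$$\sum_{k<p}\Psi(a^k+Z^k)=\text{const}+M\big[e\cdot(Z^{k_1}-Z^1)+O(1/M)\big].$$
The error is measured in $C^r$ as a function of $Z^0$. By (9), the bracket is as close to $\varphi(\xi)$ as we wish. Lemma 3 now gives (13) with $\kappa=M\kappa_0$. ∎

The construction has three further properties that we shall use.

1. The speed $c$ can be arbitrarily large while $p$ and $F_b$ stay fixed. Each step advances the edge by at least $c-1$, which we take larger than $v_{\rm lin}$. The front is therefore pushed.
2. Suppose $G$ depends affinely on a parameter in a compact finite-dimensional cube. Only the one-variable polynomials in the layers need depend on it. Then $\tilde F$ depends smoothly on the parameter, while $U,c,\delta,p,\Pi,\iota$ do not depend on it.
3. The conclusion holds for every admissible map $C^\infty$-close enough to $\tilde F$. Indeed, adding a small smooth function that vanishes at $u=0$ to $F^*$ changes $\mathcal S$ and $\zeta$ by a small amount in $[\cdot]$.

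### B. Fluctuations of the front

**Theorem 2 (Brownian fronts).** *Every admissible map has an $\varepsilon$-modification and a localized family of initial data with the following property. There are $v>v_{\rm lin}$ and $\sigma>0$ such that, if $s$ is drawn from any bounded density on $[0,1]$, the process*
$$\frac{x_f(\lfloor n\tau\rfloor)-vn\tau}{\sigma\sqrt n},\qquad 0\le\tau\le1,$$
*converges weakly to a standard Brownian motion, and*
$$\lim_{t\to\infty}\Delta(t)/t^{1/2}=\sigma .$$
*The same conclusions hold, with their own $v$ and $\sigma$, for all admissible maps in a $C^\infty$ neighbourhood of the modification.*

In particular, the admissible maps with a diffusing front contain a $C^\infty$-open set that is dense in the uniform norm. Taking $F$ chaotic gives a counterexample to saturation in continuous space.

**Theorem 3 (all exponents).** *Let $0<q<1$. Every admissible map has an $\varepsilon$-modification and a localized family of initial data such that, uniformly in $s$,*
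$$x_f(t)=vt+\big(\Xi(s)+o(1)\big)t^q .$$
*Here $v>v_{\rm lin}$, and $\Xi$ is continuous and not constant. For uniformly distributed $s$, the ratio $\Delta(t)/t^q$ tends to a positive limit.*

The two mechanisms differ. In Theorem 2 the shape of the front follows the angle-doubling map and forgets its initial condition. In Theorem 3 it relaxes algebraically, with an amplitude that remembers the initial condition.

Localized data create two fronts, joined by a wake that may be chaotic. The next lemma shows that the second front acts as an exponentially decaying forcing. Assume that $G$ is bounded, that $B_0\ge4(\|\iota\|\sup|G|+1)$, and that $\gamma\le1/4$. Then $\mathcal P$ maps the $E_1$-ball of radius $B_0$ into the ball of radius $B_0/2$.

**Lemma 4.** *Let $c$ be large and $\delta$ small. Let $w^s=w^*+\iota\xi(s)$ be a $C^1$ curve of physical states with $\|w^s\|_1\le B_0/2$. For every $\gamma'>0$ there is a localized family whose right front is described by states $w_n(s)$, with $\|w_n\|_1\le B_0$, such that*
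$$w_0=w^s+e_0,\qquad w_{n+1}=\mathcal P(w_n)+e_{n+1},\qquad \|e_n\|_1+\|\partial_se_n\|_1\le\gamma'2^{-n}.\tag{14}$$
*For $np\le t<(n+1)p$, uniformly in $s$ and $t$,*
$$x_f(t)=nL+\kappa\sum_{i<n}\varphi_i+O(1),\qquad \varphi_i=\varphi(\Pi w_i)+\varrho(w_i).\tag{15}$$

Lemma 4 is proved in Appendix C. Theorems 2 and 3 are proved in Appendices D and E.

## V. Concluding Remarks

Neither noise nor a spatial lattice is needed for a front of Eq. (1) to wander. The exponents $1/2$ and $1/4$, which were associated with noise in [1], both occur for deterministic maps. So does every other exponent in $(0,1)$. Our modifications preserve the attractors, the Lyapunov exponents and $F'(0)$, so these data cannot determine the fluctuations of a pushed front.

The maps are specially constructed. They are close to the given map in the uniform norm but not in $C^1$, and we give no useful lower bound on $\sigma$. Our results therefore do not contradict the simulations in [1] for the particular piecewise linear map used there. They also leave the pulled regime untouched.

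## Appendix A: The steady front

We prove Lemma 1. Take $\eta(1+\max Y)\le\varepsilon/4$. On $[0,1]$ we then have $F_b(u)\ge\min(u,\eta)$ and $F_b+\eta\le1$. Put
$$b=e^{-c},\qquad \chi_b=\chi(\cdot/b),\qquad \Phi(x)=\int_x^\infty K .$$

**Existence.** For $1\le\lambda\le3c/2$, Gaussian integration gives
$$|v|\le e^{-\lambda x}\ \Longrightarrow\ |(Tv)^{(m)}|\le C_mc^me^{\lambda^2/2-\lambda c}e^{-\lambda x}.\tag{A1}$$
In this range $e^{\lambda^2/2-\lambda c}\le e^{1/2-c}$ and $S\le Ce^{-\lambda x}$. Hence
$$U\mapsto T\min\{1,F_b(U)+\eta S\}$$
is a contraction on $[0,1]$-valued functions in each norm $\sup e^{\lambda x}|U|$. Iteration from $0$ gives a fixed point. It satisfies (a) and $0<U<1$.

Write $U=\eta T\chi_b+E$, so that $0\le E\le T[F_b(U)+\eta Y(\cdot+c)]$. With $\lambda=1$ we obtain
$$E(x)\le Ce^{-2c-x}.\tag{A2}$$
Thus $U\le2\eta$ for $x\ge-c$, while $S=1$ for $x\le-c$. In both regions $F_b(U)+\eta S\le1$. So the truncation is inactive, and $U=TV$ with $V=F_b(U)+\eta S$.

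**The leading part.** With $\lambda=c/2$ we obtain
$$|E|+|E'|\le Cc\,e^{-3c^2/4-cx/2}.\tag{A3}$$
The ratio of this bound to $K(x+c)$ is $Cc\,e^{-c^2/4+x(x+c)/2}$. On $[-c-1,1]$ it is at most $e^{-c^2/5}$. On that interval, therefore,
$$U=\eta\Phi(x+c)(1+o(1)),\qquad U'=-\eta K(x+c)(1+o(1)).$$
From $F_b(U)\ge\eta T\chi_b$ we also get $U\ge\eta(T\chi_b+T^2\chi_b)$. For $x\le-2c-2$ this is at least $\eta(1+\Phi(-\sqrt2)-o(1))>1.9\eta$. This proves (b).

For $x\ge1$, part (a) gives $U\le Ce^{-c^2/2-c}<U(b)$. For $x\le-c-1$ we have $U\ge\eta T\chi_b>0.8\eta>U(-c)$. So the values that $U$ takes on $[-c,b]$ are taken nowhere else.

Define $H(U(x))=\eta S(x)$ on these values. Set $H=0$ below them and $H=\eta$ above them. Since $S=1$ for $x\le-c$ and $S=0$ for $x\ge b$, the function $H$ is smooth and $H(U)=\eta S$ everywhere. The difference $F_0-F=H-\eta\psi$ lies in $[0,\varepsilon/4]$ and is supported in $[U(b),3\varepsilon/4]$.

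**The maxima.** By (A3), $U(y-c)\to\eta\Phi(y)$ for each $y$. Dominated convergence then gives
$$U(\cdot-2c)\to P_\eta=K*[\eta+F(\eta\Phi)+\eta Y]\qquad\text{in }C^2_{\rm loc}.$$
As $\eta\to0$, the function $P_\eta/\eta$ converges in $C^2(\mathbb R)$ to
$$P(x)=1+\alpha\Phi(x/\sqrt2)+K*Y(x).$$

The even function $K*Y_0$ has negative second derivative on $[-\frac12,\frac12]$ and nonzero derivative outside this interval. Its maximum $m_0$ is below $0.4$.

Let $R\to\infty$. Near $jR$, the function $P$ converges in $C^2$ to a translate of $1+(j/N)K*Y_0$. Near $0$ it converges to $1+\alpha\Phi(x/\sqrt2)$. At positive points far from all these centres it is close to $1$, and for $x\le0$ it exceeds $1.5$.

So for $R$ large, $P$ has nondegenerate maxima at $jR+O(e^{-R^2/5})$, with heights close to $1+jm_0/N$. All other crossings of these heights are transversal. These properties pass to $P_\eta/\eta$, whose maxima lie at $jR+o(1/R)$ if $\eta(R)$ is small enough. They then pass to $U$ on bounded intervals around $-2c$. Outside such an interval, (b) and (A2) keep $U$ away from the $h_j$. This proves (c).

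Finally, $K(R+o(1/R))=K(0)\tau(1+o(1))$, and more distant pairs of maxima contribute $o(\tau)$. This proves (d). ∎

## Appendix B: One time step

### Proof of Lemma 2

Each $\omega_k$ is the minimum of two exponentials, so (A1) gives
$$\|Tv\|_k\le Cc^2e^{-c}|v|_k.\tag{B1}$$
Lemma 1(a) gives $\|U'\|_1\le Cc^3e^{-c^2/2}$.

We have $(\partial_x+c)^m\beta_j=e^{-cx}K^{(m)}(x-y_j)$. Its modulus is increasing for $x\le-4c$. This gives the bound on $\|\beta_j\|_1$.

Write $u=U+\delta w$ and $TF^*(\cdot,u)=U+\delta\bar w$. Then $\bar w=T(N_1+N_2+N_3)$, where
$$N_1=\frac{F_b(u)-F_b(U)}\delta,\qquad N_2=\mathbf 1_{x\ge-3c}\frac{H(u)-H(U)}\delta,\qquad N_3=\mathbf 1_{x\ge-3c}\frac{\Gamma_\delta'(u)}\delta .$$

*First term.* We have $|N_1|\le C|w|$ and $D^jN_1[w_1,\dots,w_j]=\delta^{j-1}F_b^{(j)}(u)w_1\cdots w_j$. By (B1), $[TN_1]\le Cc^2e^{-c}+O_c(\delta)$.

*Second term.* The weights are bounded on $x\ge-3c$. So $TN_2=T(H'(U)w)+O_c(\delta)$, with $H'(U)=\eta S'/U'$. Outside $[-b,b]$ this multiplier is bounded by $C$, and (B1) applies.

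On $[-b,b]$ the multiplier has $L^1$ norm at most $Ce^{c^2/2}$. There $|w|\le Ccb\|w\|_r$, because $w(0)=0$. Also $\|K(\cdot+c-y)\|_1\le Ce^{-c^2/2}$ for $|y|\le b$. Thus $TN_2$ obeys the same bound as $TN_1$.

*Third term.* For $\Gamma\in C_c^\infty$ and a locally Lipschitz function $a$,
$$\delta^{-1/2}\!\int_{-3c}^\infty\! a(y)\,\Gamma\Big(e^{cy_j}\frac{u(y)-h_j}\delta\Big)dy=\nu_j^{-1/2}a(y_j)\,\mathcal A\Gamma(z_j(w))+O_c(\delta^{1/2}).\tag{B2}$$
Indeed, the integrand vanishes unless $|U-h_j|=O_c(\delta)$. By Lemma 1(c), this set consists of an $O_c(\sqrt\delta)$ neighbourhood of $y_j$ and finitely many intervals of length $O_c(\delta)$. Near $y_j$, substitute $y=y_j+(\delta/\nu_j)^{1/2}s$. The argument of $\Gamma$ becomes $z_j-s^2+O_c(\sqrt\delta)$, which gives (B2).

The error is uniform on the ball and proportional to the Lipschitz norm of $a$ on a fixed interval. Derivatives with respect to $w$ are integrals of the same form, with $\Gamma^{(m)}$ and $a\,w_1\cdots w_m$. So (B2) holds in the sense of $[\cdot]$. Apply it to $a(y)=K(x+c-y)$ and its $x$-derivatives. By (4) and (5),
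$$TN_3=\sum_j\beta_jf_j(z_j)+O_c(\delta^{1/2}).$$

*The shift.* We have $|U'(0)|\asymp e^{-c^2/2}$ and $\beta_j(0)=O(e^{-c^2})$. The implicit function theorem gives
$$\zeta=-\frac{\bar w(0)}{U'(0)}+O_c(\delta),\qquad[\zeta]\le Cc^2e^{-c}e^{c^2/2}+O_c(\delta^{1/2}).\tag{B3}$$
By (6),
$$\mathcal S(w)=\delta^{-1}\big(U(\cdot+\delta\zeta)-U\big)+\bar w(\cdot+\delta\zeta).$$
Taylor's formula shows that $[\mathcal S-\bar w-\zeta U']\to0$ as $\delta\to0$.

One kind of term needs comment. When all derivatives fall on $\zeta$, the $x$-derivatives of $\delta\bar w$ must be small in $E_1$, although $w$ is bounded only in $E_r$. This holds because
$$\delta|N_1|\le C\min(1,\delta\omega_r)\le O_c(\delta^{1/r})\,\omega_1,$$
while $|N_2|_1=O_c(1)$ and $|N_3|_1=O_c(\delta^{-1/2})$.

Finally, $[\zeta U']\le Cc^5e^{-c}+O_c(\delta^{1/2})$. This proves (7) and the invariance of the ball.

*Physical states.* If $w$ is physical, then $\tilde F(u)\in[0,1]$ everywhere and $\tilde F(u)\ge2\eta$ for $x\le-3c$. So the new profile exceeds $1.8\eta$ for $x\le-5c$. It also does so on $[-5c,-3c]$, where it equals $U+O_c(\delta)$. Decay at $+\infty$ follows from $\tilde F(u)\le O(u)$ by dominated convergence. ∎

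### Proof of Lemma 3

Let $\langle v_1,v_2\rangle=\int e^{2cx}v_1v_2\,dx$. We have
$$e^{2cx}K(x+c-y)=e^{-c^2/2}e^{c(x+y)}K(x-y),$$
so $T$ is symmetric and positive definite for this pairing. Put $\ell(v)=\langle V',v\rangle$. Since $TV'=U'$,
$$\ell(Tv)=\langle U',v\rangle,\qquad \ell(U')>0 .$$

Lemma 1(a), with $\lambda=c/2$ and $\lambda=3c/2$, gives $\int e^{cx}|V'|\le C$. It also shows that the integrals below, and their derivatives in $w$, converge absolutely when $c>r(r+3)$.

Equation (6) reads $TF^*(\cdot,u)=(U+\delta\mathcal Sw)(\cdot-\delta\zeta)$. Apply $\ell$ and expand both sides to second order in $\delta$. Using $\langle U',F_0'(U)w\rangle=\ell(w)$, we get
$$\delta\zeta\,\ell(U')=\delta\ell(\mathcal Sw)-\delta\ell(w)-\delta\langle U',N_3\rangle+\delta^2\mathcal E+O_c(\delta^3),\tag{B4}$$
where
$$\mathcal E=\tfrac12\zeta^2\ell(U'')-\zeta\,\ell\big((\mathcal Sw)'\big)-\tfrac12\big\langle(F_0'(U))',w^2\big\rangle .$$

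We claim that $e^{-c^2/2}\mathcal E=o(1)$. For the first two terms, use (B3) together with
$$|\ell(U'')|\le Cc^2e^{-c^2/2},\qquad |\ell(v')|\le Cc\|v\|_r .$$
The third term is a quadratic form in $w$. The region outside $[-b,b]$ contributes at most $Cc$ to its norm. On $[-b,b]$ we have $|(F_0'(U))'|\le Ce^{c^2/2}b^{-2}$ and $|w|\le Ccb\|w\|_r$. That region contributes at most $Cc^2be^{c^2/2}$. The claim follows.

For the main term, write $U'=u'-\delta w'$ and integrate by parts:
$$-\delta\langle U',N_3\rangle=2c\int_{-3c}^\infty e^{2cx}\Gamma_\delta(u)\,dx+\delta\int_{-3c}^\infty e^{2cx}w'\,\Gamma_\delta'(u)\,dx .$$
By (B2) and (4), this equals
$$\delta^2e^{c^2/2}\sum_j\big(2c\hat f_j(z_j)+e^{cy_j}w'(y_j)f_j(z_j)\big)+O_c(\delta^{5/2}).$$
Now $e^{cy_j}w'(y_j)+cz_j(w)$ is a linear functional of norm at most $1$. So the main term is $\delta^2ce^{c^2/2}[\Psi+o(1)]$. The lemma follows from (B4), with
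$$\Theta=\frac{\delta\,\ell}{\ell(U')},\qquad \kappa_0=\frac{\delta^2ce^{c^2/2}}{\ell(U')}.\qquad∎$$

## Appendix C: Localized initial data

We prove Lemma 4. In this appendix $C$ may depend on $\tilde F$, but not on $n$ or on the large number $X_0$. Take the even data
$$u_0^s(x)=(U+\delta w^s)(|x|-X_0)\,\chi(|x|-2X_0).$$
Let $X_n$ now denote the right edge at time $np$. Put $R_n=(X_0+npc)/2$ and
$$w_n(x)=\delta^{-1}\big(1-\chi(x+R_n+1)\big)\big(u_{np}(X_n+x)-U(x)\big).$$
Since $w^s$ is physical and $\iota\xi$ has compact support, $e_0$ and $\partial_se_0$ tend to zero in $E_1$ as $X_0\to\infty$. Define
$$a_n=\|\partial_sw_n\|_1,\qquad b_n=|\partial_sX_n|,\qquad m_n=\sup_x|\partial_su_{np}|,\qquad M_n=a_n+b_n+m_n .$$

**One period.** Assume inductively that $\|w_n\|_1\le B_0$, that $X_n\ge X_0+np(c-1)$, and that $u_{np}\ge1.6\eta$ for $|x|\le X_n-3c$. Then $w_n$ is physical. Let $\tilde u_i$ be the single-front solution issued from $(U+\delta w_n)(\cdot-X_n)$.

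The functions $\tilde u_0$ and $u_{np}$ agree for $x>X_n-R_n$, and so do their $s$-derivatives. Elsewhere the functions are bounded by $1$ and the derivatives by $CM_n$. Apply the mean value theorem to (1) and to its $s$-derivative. For $1\le i\le p$ and $m\le4$ this gives
$$|\partial_x^m(u_{np+i}-\tilde u_i)(X_n+x)|\le C\min\{1,e^{-c(x+R_n)}\}.$$
The same bound holds for the $s$-derivative, with an extra factor $M_n$. The right side has $|\cdot|_1$-norm at most $Ce^{-R_n}$.

The crossing that defines the edge is transversal. So the edges and states of the two solutions differ by $O(e^{-R_n})$, and their $s$-derivatives by $O(M_ne^{-R_n})$. The new cutoff removes a bounded function supported in $x\le-R_{n+1}$, which obeys the same bounds. Hence
$$\|e_{n+1}\|_1\le Ce^{-R_n},\qquad\|\partial_se_{n+1}\|_1\le CM_ne^{-R_n}.\tag{C1}$$
The lower bound between the two fronts propagates as at the end of the proof of Lemma 2. For $X_0$ large this closes the induction.

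**Growth of the derivatives.** Let $\Lambda$ bound $|\tilde F'|$ on $[1.6\eta,1]$. It can be chosen independently of $c$ and $\delta$. Smaller values of $u$ occur only ahead of the points lying $3c$ behind the edges. There $|\partial_su|\le C(a_n+b_n+M_ne^{-R_n})$. Thus, up to terms $CM_ne^{-R_n}$,
$$a_{n+1}\le[\mathcal P]a_n,\qquad b_{n+1}\le b_n+Ca_n,\qquad m_{n+1}\le\Lambda^pm_n+C(a_n+b_n).$$
This system is triangular. Choose $\theta$ small and then $X_0$ large. The quantity $a_n+\theta b_n+\theta^2m_n$ then grows by a factor at most $\Lambda_*=[\mathcal P]+\Lambda^p+2$ per period.

By (12), $\Lambda_*$ is bounded independently of $c$. So we may assume $\Lambda_*e^{-pc/2}\le1/2$. Then $M_ne^{-R_n}\le Ce^{-X_0/2}2^{-n}$, and (C1) gives (14).

**The front position.** Sum (13) over the periods. The $\Theta$ terms telescope up to summable errors. This gives (15) with the edge in place of $x_f$.

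It remains to compare the two. Suppose that $U\le\vartheta$ everywhere. We have $V\ge F(U)$, and $F(u)-u$ has a positive minimum on $[\eta,\vartheta]$. Then $U=TV$ would force $\liminf_{x\to-\infty}U$ to exceed itself. So $U>\vartheta$ at some point.

For $\delta$ small and $X_0$ large, all our profiles therefore exceed $\vartheta$ at a fixed distance from the edge. They also decay uniformly ahead of the edge. Hence $x_f$ stays within a bounded distance of it. ∎

## Appendix D: Proof of Theorem 2

We use the following standard facts about the two-sided full shift $\mathrm{sh}$ on sequences $\mathbf d\in\{0,1\}^{\mathbb Z}$.

- For a Hölder function $\psi_*$ there are an ergodic invariant probability $\mu$ and a number $P_*$ such that
$$\mu[d_0\dots d_{n-1}]\asymp\exp\Big(-nP_*-\sum_{i<n}\psi_*(\mathrm{sh}^i\mathbf d)\Big),$$
uniformly in $n$ and $\mathbf d$ [18].
- For a Hölder function $\varphi_*$, the centred Birkhoff sums $S_n$ satisfy $\int S_n^2\,d\mu/n\to\sigma_0^2$. If $\sigma_0=0$, then $\varphi_*$ has the same average on all periodic orbits [19].
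- If $\sigma_0>0$, the sums satisfy the weak invariance principle under $\mu$ [20]. They then satisfy it under every probability absolutely continuous with respect to $\mu$ [21].

**The model.** Identify $\mathbb R^2$ with $\mathbb C$. Apply Theorem 1 with $r=2$, $\varphi(\xi)=\operatorname{Re}\xi$, and a smooth bounded $G$ equal to $\xi^2/|\xi|^2$ for $|\xi|\ge1/2$. Put $w^\circ(\theta)=\iota e^{2\pi\mathrm i\theta}$. Apply Lemma 4 to $w^s=w^\circ(s)$ with $\gamma'=\gamma$. Below, $\gamma$ is small and $C$ does not depend on it.

Let $\theta(w)=\arg(\Pi w)/2\pi$. We can choose lifts $\theta_n(s)$ of $\theta(w_n(s))$, continuous in $s$, such that
$$w_{n+1}=w^\circ(2\theta_n)+\mathcal R(w_n)+e_{n+1},\qquad\theta_{n+1}=2\theta_n+O(\gamma).\tag{D1}$$
Put $t_n=\partial_sw_n/\theta_n'$ and $\lambda_n=\theta_{n+1}'/\theta_n'$. Differentiation gives
$$\lambda_nt_{n+1}=2(w^\circ)'(2\theta_n)+D\mathcal R(w_n)t_n+\frac{\partial_se_{n+1}}{\theta_n'},\qquad D\theta(w_{n+1})t_{n+1}=1.\tag{D2}$$
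By induction, $\theta_n'\ge1/2$, $\|t_n\|_1\le C$ and $\lambda_n=2+O(\gamma)$.

The limit $h(s)=\lim2^{-n}\theta_n(s)$ is therefore continuous and strictly increasing, and $|\theta_n-2^nh|\le C\gamma$. Let $d_0(s),d_1(s),\dots$ be the binary digits of $h(s)$ modulo $1$.

**Loss of memory.** Put $\rho=0.9$. Suppose that $n,n'\ge m$, and that $d_{n+i}(s)=d_{n'+i}(s')$ for $-m\le i\le m+4$. We claim that
$$|\lambda_n(s)-\lambda_{n'}(s')|+|\varphi_n(s)-\varphi_{n'}(s')|\le C\rho^m.\tag{D3}$$

For $|i|\le m$, compare the first orbit at time $n+i$ with the second at time $n'+i$. Let $a_i$ be the distance between the angles modulo $1$, and $b_i$ the $E_1$-distance between the states. Five digits agree, so $a_i\le1/10$. From (D1) and (3),
$$a_i\le\tfrac23a_{i+1}+C\gamma b_i+C2^{-m-i},\qquad b_{i+1}\le Ca_i+\gamma b_i+C2^{-m-i}.$$
Let $a^*$ and $b^*$ be the maxima of $a_i\rho^{|i|-m}$ and $b_i\rho^{|i|-m}$. Since $a_m$ and $b_{-m}$ are bounded,
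$$a^*\le C+\frac2{3\rho}a^*+C\gamma b^*,\qquad b^*\le C+Ca^*+\frac\gamma\rho b^* .$$
For small $\gamma$ it follows that $a^*+b^*\le C$.

Next let $c_i$ be the distance between the two tangent vectors $t$, measured in $E_2$. By (3),
$$\|(D\mathcal R(w)-D\mathcal R(\tilde w))t\|_2\le\gamma\|w-\tilde w\|_1\|t\|_1 .$$
So (D2) yields
$$c_{i+1}+|\lambda_{n+i}(s)-\lambda_{n'+i}(s')|\le C\gamma c_i+C\rho^{m-|i|}.$$
Iterating from $i=-m$ to $i=0$ gives the bound on $\lambda$ in (D3). The bound on $\varphi_n$ follows from $b_0\le C\rho^m$.

The set $h([0,1])$ is an interval. So every finite word occurs, for some $s$, at every sufficiently large position. Take limits of $\ln\lambda_n(s)$ and $\varphi_n(s)$ along longer and longer matching words centred at $n$. By (D3), these limits define Hölder functions $\psi_*$ and $\varphi_*$ on $\{0,1\}^{\mathbb Z}$. For any two-sided extension $\mathbf d$ of the digits of $h(s)$,
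$$|\ln\lambda_n(s)-\psi_*(\mathrm{sh}^n\mathbf d)|+|\varphi_n(s)-\varphi_*(\mathrm{sh}^n\mathbf d)|\le C\rho^n.\tag{D4}$$

**The law of the digits.** Let $\mu$ be the measure associated with $\psi_*$. Let $I$ be a dyadic interval of length $2^{-n}$, with digits $d_0\dots d_{n-1}$. By (D4) and Hölder continuity,
$$\theta_n'\asymp\exp\sum_{i<n}\psi_*(\mathrm{sh}^i\mathbf d)\qquad\text{throughout }h^{-1}(I).$$
On this set $\theta_n$ increases by at most $1+C\gamma$. If $I\subset h([0,1])$, it increases by at least $1-C\gamma$. Hence
$$|h^{-1}(I)|\le Ce^{nP_*}\mu[d_0\dots d_{n-1}],$$
with a matching lower bound when $I\subset h([0,1])$.

Sum over all $I$ inside one fixed dyadic subinterval of $h([0,1])$. The left side does not depend on $n$, so $P_*=0$.

Consequently, if $s$ has a bounded density, the law of $(d_i(s))_{i\ge0}$ has a bounded density with respect to the corresponding marginal of $\mu$. The same density defines a two-sided probability $\nu\le C\mu$.

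**Conclusion.** By (15) and (D4), for $np\le t<(n+1)p$,
$$x_f(t)=vt+\kappa S_n+O(1),\qquad v=\frac1p\Big(L+\kappa\int\varphi_*\,d\mu\Big),$$
where $\mathbf d$ has law $\nu$.

We have $\varphi_*(\mathbf d)=\cos(2\pi\cdot0.d_0d_1\ldots)+O(\gamma)$. Its average is $1+O(\gamma)$ on the fixed point $\overline0$, and $-\frac12+O(\gamma)$ on the orbit $\overline{01}$. Hence $\sigma_0>0$. The invariance principle follows, with $\sigma=\kappa\sigma_0/\sqrt p$.

Under $\mu$, the variables $S_n^2/n$ converge in law, and their means converge to the mean of the limit. They are therefore uniformly integrable. This remains true under $\nu\le C\mu$, which gives $\Delta(t)^2/t\to\sigma^2$.

The argument used only Theorem 1 and Lemma 4. Both remain valid for admissible maps $C^\infty$-close to $\tilde F$. ∎

## Appendix E: Proof of Theorem 3

Near the origin of $\mathbb R^2$, consider
$$g(\xi)=\Big(\frac{\xi_1}{1+\xi_1},\ \xi_2(1+\xi_1)^{q-1}\Big).$$
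For $\xi_1>0$, this map increases $1/\xi_1$ by one and conserves $\xi_2\xi_1^{q-1}$. Its fixed point is neutral, so approximate realization is not enough. We shall realize its Taylor polynomial exactly.

Fix an integer $m\ge4/(1-q)$ and put $r=m^2$. Let $a$ range over the polynomial maps of $\mathbb R^2$ of degree less than $m$ with coefficients in $[-1,1]$. Let $G_a$ be $g+a$ multiplied by a fixed cutoff equal to $1$ near $0$. Apply Theorem 1 to the family $G_a$, with $\varphi(\xi)=\xi_2$ and $\gamma$ small. Below, $C$ does not depend on $\gamma$.

**Tuning.** Consider polynomials
$$W(\xi)=\iota\xi+W^\perp(\xi),\qquad W^\perp(\xi)=\sum_{|k|<m}W_k\xi^k,$$
whose coefficients satisfy $\Pi W_k=0$, $W_k(0)=0$ and $\|W_k\|_{\max(|k|,1)}\le1$. By the Arzelà–Ascoli theorem, the pairs $(a,W^\perp)$ form a compact convex set for $C^1_{\rm loc}$ convergence of the coefficients.

Let $\mathcal J$ denote the Taylor polynomial of degree $m-1$ at $0$. Consider the map
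$$(a,W^\perp)\mapsto\Big(-\mathcal J\big[\Pi\mathcal R_a\circ W\big],\ \ \mathcal J\big[(1-\iota\Pi)\mathcal R_a\circ W\circ g^{-1}\big]\Big).$$
By (3), every coefficient of the image is $O(\gamma)$ in the required norm. So the set is mapped into itself. The map is continuous, by dominated convergence in the Gaussian integrals that define $\mathcal S$ and its derivatives. The Schauder–Tychonoff theorem gives a fixed point, which we now fix.

By (12), $\mathcal P\circ W$ and $W\circ g$ then have the same Taylor polynomial of degree $m-1$. Their $m$th derivatives involve at most $m$ factors, each bounded in $E_m$. They are therefore bounded in $E_r$, and
$$\|\mathcal P(W(\xi))-W(g(\xi))\|_r\le C|\xi|^m.\tag{E1}$$

The state $w^*=W(0)$ is the fixed point of
$$w\mapsto(1-\iota\Pi)\mathcal P(w)=(1-\iota\Pi)\mathcal R(w),$$
which is a contraction of the unit ball of $E_1$. This map preserves physical states. Indeed, $\mathcal P$ does, and the correction is supported in $[-5c/2,-3c/2]$, where $U$ stays away from $0$ and $1$. Physical states form a closed set containing $0$, so $w^*$ is physical.

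**Orbits.** Take $n_0$ large. Apply Lemma 4 with
$$w^s=w^*+n_0^{-1}\iota(1,s),\qquad\gamma'=\gamma/n_0 .$$
Put
$$\xi^n=\Pi w_n,\qquad D_n=\|w_n-W(\xi^n)\|_r,\qquad \epsilon_n=|\xi^{n+1}-g(\xi^n)| .$$
The states $w_n$ and $W(\xi^n)$ have the same projection. So (12), (14) and (E1) give
$$D_{n+1}+\epsilon_n\le C\big(\gamma D_n+|\xi^n|^m+\gamma2^{-n}/n_0\big),\qquad D_0\le C/n_0.\tag{E2}$$

Define
$$I_n=\frac1{\xi_1^n}-n,\qquad \Omega_n=n_0^q\,\xi_2^n\,(\xi_1^n)^{q-1}.$$
Both are constant along exact orbits of $g$. Initially $I_0=n_0(1+O(\gamma))$ and $\Omega_0=s+O(\gamma)$.

Suppose that $|I_n-n_0|\le n_0/2$ and $|\Omega_n|\le2$ up to some time. Until then $|\xi^n|\le C(n_0+n)^{q-1}$, so $|\xi^n|^m\le C(n_0+n)^{-4}$. Equation (E2) gives
$$D_n\le C\Big(\frac{2^{-n}}{n_0}+\frac1{(n_0+n)^4}\Big),\qquad\epsilon_n\le C\Big(\frac{\gamma2^{-n}}{n_0}+\frac1{(n_0+n)^4}\Big).$$
The increments of $I_n$ are $O((n_0+n)^2\epsilon_n)$, and they sum to $O(\gamma n_0+n_0^{-1})$. The increments of $\Omega_n$ are $O((n_0+n)\epsilon_n)$, and they sum to $O(\gamma+n_0^{-2})$.

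For $\gamma$ small and $n_0$ large, the assumed bounds therefore hold for all $n$. Moreover $\Omega_n$ converges uniformly to a continuous function $\Omega$ with $|\Omega(s)-s|\le1/4$. In particular $\Omega$ is not constant. Uniformly in $s$,
$$\xi_1^n=O(1/n),\qquad \xi_2^n=n_0^{-q}\big(\Omega(s)+o(1)\big)n^{q-1}.$$

**Displacement.** Expand $\varrho\circ W$ at $0$, and put $\kappa_1=1+\partial_2(\varrho\circ W)(0)=1+O(\gamma)$. Then
$$\varphi_n=\varrho(w^*)+\kappa_1\xi_2^n+O\big(\xi_1^n+|\xi^n|^2+D_n\big).$$
The partial sums of the error terms are $o(n^q)$. Equation (15) now gives the theorem, with
$$v=\frac{L+\kappa\varrho(w^*)}p,\qquad\Xi(s)=\frac{\kappa\kappa_1}{q\,(n_0p)^q}\,\Omega(s).\qquad∎$$
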